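\documentclass[12pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bt}{{\bm t}}
\newcommand{\be}{{\bm e}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bh}{{\bm h}}
\newcommand{\btau}{{\bm\tau}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title[Pressure functions of regular potentials]{Flexibility of the Pressure Function for Regular Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which functions arise as pressure functions of potentials with a prescribed modulus of continuity on a full shift. On a compact interval of positive inverse temperatures, a strictly convex function is the pressure function of a potential with variations $O(n^{-s})$, $s>1$, if and only if it belongs to the H\"older--Zygmund class of order $2s$, its second derivative is positive, and its tangent lines meet the vertical axis strictly between zero and the entropy of the shift. In the same way, summable variations correspond to the Besov class $B^2_{\infty,1}$, and superpolynomial decay corresponds to $C^\infty$. At the critical rate $O(1/n)$ all smoothness restrictions disappear. The results hold for any number of parameters. As consequences, we find the rates at which a phase transition of a given order is possible, and we realize every admissible finite jet by a locally constant potential, as conjectured by Ma and Pollicott.
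\end{abstract}

\maketitle

\section{Overview}

Katok's flexibility program \cite{EK,BKR} isolates the constraints that an invariant must satisfy in a class of dynamical systems, and asks whether everything compatible with these constraints occurs. Kucherenko and Quas \cite{KQ} brought this point of view to the pressure function. They proved that a convex Lipschitz function on $(\alpha,\infty)^m$, $\alpha>0$, whose supporting hyperplanes have bounded nonnegative intercepts is the pressure function of $m$ continuous potentials on some full shift. Hou, Lin and Tian \cite{HLT} recently obtained a version on all of $\R^m$ for every transitive shift of finite type. These theorems concern continuous potentials, whereas most of thermodynamic formalism assumes more regularity. Accordingly, \cite[Question 3]{KQ} asks for a description of the pressure functions of H\"older potentials.

For regular potentials a number of restrictions are known. H\"older potentials have analytic pressure \cite{Ru2}, and they obey further global constraints, found in \cite{MP} and \cite{KQ2}. Potentials with summable variations have unique equilibrium states, hence differentiable pressure \cite{Ru1,Bo1}; see \cite{CCCR} for the setting of quasimorphisms. In statistical mechanics, slowly decaying one-dimensional interactions have analytic free energy under conditions on the many-body terms \cite{Do,CO}, and many-body terms can destroy analyticity \cite{DM}. None of these results identifies the functions that occur. We identify them for the classical class of potentials with summable variations and for each polynomial rate of decay inside it.

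Fix $d\ge2$ and let $\sigma$ be the shift on $X=\{1,\dots,d\}^\Z$. For a continuous potential $\Phi=(\phi_1,\dots,\phi_m)\colon X\to\R^m$, the \emph{pressure function} is
\[
p_\Phi(\bt)=P(\bt\cdot\Phi)=\sup_\mu\Big\{h(\mu)+\bt\cdot\int\Phi\,d\mu\Big\},\qquad \bt\in\R^m,
\]
where $\mu$ runs over the invariant probability measures. The \emph{variations} of $\Phi$ are
\[
\var_n\Phi=\sup\{|\Phi(x)-\Phi(y)|: x_i=y_i\text{ for }|i|<n\}.
\]
A \emph{rate with exponent $s>1$} is an integrable function $\omega\colon[1,\infty)\to(0,\infty)$ such that $x^{1/2}\omega(x)$ is non-increasing and $x^s\omega(x)$ is non-decreasing. Examples are $x^{-s}$ and $x^{-1}\log^{-2}(1+x)$.

Fix a cube $I=[a,b]^m$ with $0<a<b$. We call $F\colon I\to\R$ \emph{admissible} if it is $C^2$, its Hessian is positive definite on $I$, and
\[
0<F(\bt)-\bt\cdot\nabla F(\bt)<\log d\qquad(\bt\in I).
\]
The middle term is the vertical intercept of the tangent hyperplane at $\bt$. We measure the smoothness of $F$ by its modulus of order $M$,
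\[
\Omega_M(F,\delta)=\sup\Big\{\Big|\sum_{j=0}^M(-1)^j\tbinom MjF(\bt+j\bh)\Big|:\ |\bh|\le\delta,\ \ \bt,\bt+M\bh\in I\Big\}.
\]
The main theorem translates the modulus of continuity of the potential exactly into the modulus of smoothness of the pressure.

\begin{thm}\label{thm:main}
Let $\omega$ be a rate with exponent $s$, let $M>2s$ be an integer, and let $F$ be strictly convex on $I$. There is a potential $\Phi\colon X\to\R^m$ with
\[
\var_n\Phi=O(\omega(n))\quad\text{and}\quad p_\Phi=F\text{ on }I
\]
if and only if $F$ is admissible and $\Omega_M(F,\delta)=O(\omega(\delta^{-2}))$ as $\delta\to0$.
\end{thm}

For $m=1$ strict convexity excludes only the functions $\log d+ct$; see Proposition \ref{prop:nec}. For the standard classes of potentials we obtain the following.

\begin{thm}\label{thm:classes}
A strictly convex function $F$ on $I$ is the restriction of the pressure function of a potential on $X$
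\begin{enumerate}[(i)]
\item with summable variations if and only if $F$ is admissible and lies in the Besov class $B^2_{\infty,1}$, that is, $\int_0^1\Omega_5(F,\delta)\delta^{-3}d\delta<\infty$;
\item with variations $O(n^{-s})$, for a given $s>1$, if and only if $F$ is admissible and lies in the H\"older--Zygmund class of order $2s$, that is, $\Omega_M(F,\delta)=O(\delta^{2s})$ for some $M>2s$;
\item with variations $O(n^{-s})$ for all $s$ if and only if $F$ is admissible and $C^\infty$.
\end{enumerate}
\end{thm}

When $2s$ is not an integer, the class in (ii) is the usual H\"older class $C^{2s}$.

As in \cite{KQ}, our domain avoids the origin, where the value of the pressure is forced. We also take it compact, since regular potentials obey additional constraints at infinity \cite{KQ2}. We do not characterize the pressure functions of H\"older potentials themselves. They continue analytically to $\R^m$, so no condition on smoothness in $I$ can describe them. We do show that they satisfy no local constraint of finite order other than admissibility.

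\begin{cor}\label{cor:jets}
Let $F\in C^\infty(I)$ be admissible, let $E\subset I$ be finite, and let $r\ge0$. There are locally constant potentials on $X$ whose pressure functions agree with $F$ to order $r$ at every point of $E$ and are arbitrarily close to $F$ in $C^r(I)$.
\end{cor}

In particular, for $m=1$ and $t_0>0$, any numbers $a_0,\dots,a_r$ with $a_2>0$ and $0<a_0-t_0a_1<\log d$ are the successive derivatives at $t_0$ of the pressure function of a potential depending on finitely many coordinates. Ma and Pollicott \cite{MP} fitted germs of order one and some germs of order two, and conjectured that this is possible in every finite order.

We describe the ideas behind Theorem \ref{thm:main} for $m=1$. From $n$ consecutive symbols of a point typical for the equilibrium state of $t\phi$, one can determine $t$ only up to an error of order $n^{-1/2}$. For this reason a term of the potential that depends on $n$ coordinates changes the pressure by a function that is smooth at scale $n^{-1/2}$. This explains the exponent $2s$. The same scaling governs the linear problem of simulating one biased coin by another, solved by Holtz, Nazarov and Peres \cite{HNP}. In our problem the measures depend on the potential that is being built.

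The realization has two stages. We first approximate $F$ to within $o(1/L)$ by a potential whose equilibrium states are independent concatenations of code words of length about $L$. The sum of its variations grows with $L$, but its mixing constants at scale $L$ do not. We then remove the error at geometrically increasing scales, by Newton's method with smoothing in the manner of Nash and Moser. The linearized equation asks for an observable with prescribed expectations under a whole family of measures. We solve it approximately by a Taylor expansion with sample splitting, a device used in statistics to estimate smooth functionals (see \cite{Ne}).

It remains to consider the rates $n^{-s}$ with $s\le1$. The potentials in \cite{KQ} have variations $O(n^{-1}\log n)$, on an alphabet that depends on $F$. We show that complete flexibility already holds at the critical rate, on any alphabet with enough entropy.

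\begin{thm}\label{thm:critical}
Let $\alpha>0$ and $0<h<\log d$. Let $F$ be a convex Lipschitz function on $(\alpha,\infty)^m$ whose supporting hyperplanes have vertical intercepts in $[0,h]$. There is a potential $\Phi$ on $X$ with $\var_n\Phi=O(1/n)$ and $p_\Phi=F$ on $(\alpha,\infty)^m$.
\end{thm}

The rate is optimal. If $\var_n\Phi=o(1/n)$, then equilibrium states are unique by a theorem of Pavlov \cite{Pa}, so $p_\Phi$ is differentiable.

Together these theorems locate the phase transitions of each order. For $m=1$, say that $p_\phi$ has a \emph{transition of order $k$} at $t_0$ if it is $C^{k-1}$ near $t_0$ and its derivative of order $k-1$ has distinct one-sided derivatives at $t_0$.

\begin{cor}\label{cor:order}
Let $k\ge1$ and $s>0$. A potential with variations $O(n^{-s})$ can have a transition of order $k$ at a positive $t$ if and only if $s\le\max\{1,k/2\}$. In that case the transitions of order $k$ in $(a,b)$ can form any prescribed countable set.
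\end{cor}

Sections \ref{sec:moduli}, \ref{sec:local} and \ref{sec:renewal} contain the preparatory material on moduli of smoothness, locally constant potentials and renewal processes. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. In Section \ref{sec:smooth} we deduce Theorem \ref{thm:classes} and Corollary \ref{cor:jets}. Section \ref{sec:critical} treats Theorem \ref{thm:critical} and Corollary \ref{cor:order}, and Section \ref{sec:future} lists some open questions.

\section{Moduli of smoothness}\label{sec:moduli}

We write $\|\cdot\|$ for the supremum norm on $X$ or on $I$, and $C$ for constants that may change from line to line. The $j$th differential is $\nabla^j$, and $\partial_\be$ is the derivative along a unit vector $\be$. By polarization, a bound on $\partial_\be^j$ for all $\be$ gives a bound on $\nabla^j$.

Clearly $\Omega_{M+1}\le2\Omega_M$ and $\Omega_M(G,\delta)\le\min\{2^M\|G\|,\delta^M\|\nabla^MG\|\}$. For $G\in C^M(I)$ and $0<\delta\le1$ put
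\[
\|G\|_\delta=\|G\|+\delta^M\|\nabla^MG\|.
\]
We use two classical facts, with constants depending only on $M$ and $I$. The first is the interpolation inequality $\delta^j\|\nabla^jG\|\le C\|G\|_\delta$ for $0\le j\le M$. The second, due to Johnen and Scherer \cite{JS}, is that for $F\in C(I)$ and $0<\delta\le1$ there is $\tilde F\in C^M(I)$ with
\begin{equation}\label{eq:JS}
\|F-\tilde F\|+\delta^M\|\nabla^M\tilde F\|\le C\,\Omega_M(F,\delta).
\end{equation}

Let $\cC_n$ be the space of functions on $X$, scalar or vector valued, that depend only on $x_0,\dots,x_{n-1}$. If $\omega$ is a rate, $n_0\ge2$ and $n_{k+1}\ge2n_k$, then
\begin{equation}\label{eq:ratesum}
\sum_{n_k>x}\omega(n_k)\le C\omega(x),\qquad \sum_kn_k\omega(n_k)\le2\int_{n_0/2}^\infty\omega .
\end{equation}
By the first inequality, if $\Psi_k\in\cC_{n_k}$ and $\|\Psi_k\|=O(\omega(n_k))$, then $\sum_k\Psi_k$ has variations $O(\omega(n))$.

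\begin{lem}\label{lem:dominate}
Every non-increasing integrable function $c\ge0$ on $[1,\infty)$ is bounded above by a rate with exponent $2$.
\end{lem}

\begin{proof}
Take
\[
\omega(x)=4\sum_{k\ge0}\big(c(2^k)+4^{-k}\big)\min\big\{(2^k/x)^{1/2},(2^k/x)^2\big\}.
\]
Each term has the two monotonicity properties. The $k$th minimum has integral at most $3\cdot2^k$, and $\sum2^kc(2^k)<\infty$. For $2^k\le x<2^{k+1}$ the $k$th term alone gives $\omega(x)\ge c(2^k)\ge c(x)$.
\end{proof}

\section{Locally constant potentials}\label{sec:local}

We recall some consequences of the Perron--Frobenius theorem; see \cite{Bo2,PP}. Write $S_N\psi=\sum_{0\le i<N}\psi\circ\sigma^i$. A real $\chi\in\cC_n$ has a unique equilibrium state $\mu_\chi$, under which the blocks $\xi_i=x_{in}\dots x_{(i+1)n-1}$ form an irreducible aperiodic Markov chain. The pressure is real analytic on $\cC_n$, and for real $\psi\in\cC_n$
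\[
P(\chi+\psi)-P(\chi)=\lim_{N\to\infty}\frac1N\log\int e^{S_N\psi}d\mu_\chi .
\]
The first two derivatives of $P$ at $\chi$ in the direction $\psi$ are the mean and the asymptotic variance of $\psi$. Finally, $\mu_{\chi+\psi}$ is the weak limit of the probability measures $\nu_N$ proportional to $\exp(\sum_{-N\le i<N}\psi\circ\sigma^i)\mu_\chi$.

We need estimates whose dependence on $n$ is explicit. Let $\cF_J$ be the $\sigma$-algebra generated by the coordinates in $J\subset\Z$. An invariant measure $\mu$ is \emph{$(K,g)$-mixing} if
\[
K^{-1}\mu(A)\mu(A')\le\mu(A\cap A')\le K\mu(A)\mu(A')
\]
for all $A\in\cF_{(-\infty,0)}$ and $A'\in\cF_{[g,\infty)}$. This property persists when $K$ or $g$ is increased, and we always take $K\ge2$.

\begin{lem}\label{lem:stable}
Let $\chi$ be real and locally constant.
\begin{enumerate}[(a)]
\item Suppose $\mu_\chi$ is $(K,g)$-mixing. Let $\psi=\sum\psi_j$ be a finite sum of real $\psi_j\in\cC_{n_j}$ with $n_j\ge g$ and $\sum n_j\|\psi_j\|\le R$. Then $\mu_{\chi+\psi}$ is $(K^4e^{8R},g)$-mixing.
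\item Suppose $\mu_\chi$ is $(K,n)$-mixing and $\psi\in\cC_n$ is real. Then $\mu_{\chi+\psi}\le K^3e^{10n\|\psi\|}\mu_\chi$ on $\cF_{[0,2n)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fewer than $2n_j$ translates of $\psi_j$ are measurable for neither $\cF_{(-\infty,0)}$ nor $\cF_{[g,\infty)}$. So the exponent defining $\nu_N$ is within $2R$ of $U+V$, where $U$ and $V$ are measurable for these two $\sigma$-algebras respectively. Hence $\nu_N(A\cap A')$ is within a factor $Ke^{2R}$ of a product $\nu^-(A)\nu^+(A')$. Apply this to the four terms of
\[
\frac{\nu_N(A\cap A')\,\nu_N(X)}{\nu_N(A)\,\nu_N(A')}
\]
for cylinders $A,A'$, and let $N\to\infty$.

(b) Now the exponent is within $5n\|\psi\|$ of $U+V$, with $U$ measurable for $\cF_{(-\infty,-n)}$ and $V$ for $\cF_{[3n,\infty)}$. For $A\in\cF_{[0,2n)}$, mixing gives
\[
\int_Ae^{U+V}d\mu_\chi\le K^2\mu_\chi(A)\int e^Ud\mu_\chi\int e^Vd\mu_\chi\le K^3\mu_\chi(A)\int e^{U+V}d\mu_\chi.\qedhere
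\]
\end{proof}

Suppose $\chi\in\cC_n$ and $\mu_\chi$ is $(K,n)$-mixing. Let $\pi$ be the law of $\xi_0$, and let $k_j$ be the density of the law of $(\xi_0,\xi_j)$ with respect to $\pi\times\pi$. Then $K^{-1}\le k_2\le K$. By Doeblin's argument, after $j-2$ steps the chain is within $2(1-1/K)^{\lfloor j/2\rfloor-1}$ of $\pi$ in $\ell^1$. Two more steps give
\begin{equation}\label{eq:expmix}
\sup|k_j-1|\le2K(1-1/K)^{\lfloor j/2\rfloor-1}\qquad(j\ge2).
\end{equation}
Fix $q_0=q_0(K)\ge2$ for which the right side is at most $1/100$ when $j=q_0$.

The next lemma says that the pressure is analytic on a disc whose radius is the reciprocal of the size of the fluctuations.

\begin{lem}\label{lem:analytic}
Let $\chi,f\in\cC_n$ be real. Suppose that $\mu=\mu_\chi$ is $(K,n)$-mixing and $\int\exp(|S_nf|/\varsigma)\,d\mu\le B$. There is $c=c(K,B)\in(0,1)$ such that
\[
\Lambda(z,\psi)=P(\chi+zf+\psi)-P(\chi)
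\]
extends holomorphically to complex $z$ and complex $\psi\in\cC_n$ with $|z|<c/\varsigma$ and $\|\psi\|<c/n$, and there $|\Lambda|\le1/n$. For real $z$ in this range and every multiple $\ell$ of $q_0n$,
\begin{equation}\label{eq:mgf}
\int e^{zS_\ell f}d\mu\le3e^{\ell\Lambda(z,0)}.
\end{equation}
\end{lem}

\begin{proof}
The function $Y=S_{q_0n}(zf+\psi)$ depends on $\xi_0,\dots,\xi_{q_0}$. We have $|Y|\le cY'$, where
\[
Y'=\sum_{0\le i<q_0}\big(1+|S_nf|\circ\sigma^{in}/\varsigma\big).
\]
By convexity, $\int e^{Y'/q_0}d\mu\le eB$, and $|e^Y-1|\le2q_0c\,e^{Y'/(2q_0)}$ if $c\le1/(2q_0)$. We choose $c$ so that $\|e^Y-1\|_{L^2(\mu)}\le1/20$.

Define an operator on $L^2(\pi)$ by $\cL g(\xi_0)=\E[e^Yg(\xi_{q_0})\mid\xi_0]$. Its kernel with respect to $\pi\times\pi$ is $k_{q_0}\E[e^Y\mid\xi_0,\xi_{q_0}]$. Let $\Pi$ be the orthogonal projection onto the constants. Estimating by the Hilbert--Schmidt norm, we get
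\[
\|\cL-\Pi\|\le(\sup k_{q_0})^{1/2}\|e^Y-1\|_{L^2(\mu)}+\sup|k_{q_0}-1|\le\tfrac1{16}.
\]
Thus the spectrum of $\cL$ lies within $1/16$ of $\{0,1\}$, and the resolvent has norm at most $16/7$ on the circles of radius $1/2$ about $0$ and $1$. The same holds along the segment from $\Pi$ to $\cL$. Therefore the second circle encloses a single simple eigenvalue $\lambda$, which is holomorphic in $(z,\psi)$.

By the Markov property and integration over the two circles,
\[
\Big|\int e^{S_{jq_0n}(zf+\psi)}d\mu\Big|=|\langle\cL^j1,1\rangle|\le\tfrac87\big(|\lambda|^j+2^{-j}\big)\le3|\lambda|^j .
\]
For real $z$ and $\psi$ the kernel is positive and $\lambda$ is the Perron eigenvalue, so $\Lambda=(q_0n)^{-1}\log\lambda$. All the assertions follow.
\end{proof}

For a locally constant $\Phi\colon X\to\R^m$ we write $\mu_\bt=\mu_{\bt\cdot\Phi}$, so that $\nabla p_\Phi(\bt)=\int\Phi\,d\mu_\bt$.

\begin{cor}\label{cor:cauchy}
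Let $\Phi,\Psi\in\cC_n$ take values in $\R^m$, let $|\bt|\le T$, and let $\be$ be a unit vector. Suppose that $\chi=\bt\cdot\Phi$ and $f=\be\cdot(\Phi-\nabla p_\Phi(\bt))$ satisfy the hypotheses of Lemma \ref{lem:analytic} with $\varsigma\ge1$. Then
\begin{align}
|\partial_\be^jp_\Phi(\bt)|&\le C_j\varsigma^j/n&&(j\ge2),\label{eq:c1}\\
\Big|\partial_\be^j\Big(\bt\cdot\int\Psi\,d\mu_\bt\Big)\Big|&\le C_j\varsigma^j\|\Psi\|&&(j\ge0).\label{eq:c2}
\end{align}
If moreover $n\|\Psi\|\le c'$, then
\begin{align}
|\partial_\be^j(p_{\Phi+\Psi}-p_\Phi)(\bt)|&\le C_j\varsigma^j\|\Psi\|\qquad(j\ge0),\label{eq:c3}\\
\Big|p_{\Phi+\Psi}(\bt)-p_\Phi(\bt)-\bt\cdot\int\Psi\,d\mu_\bt\Big|&\le Cn\|\Psi\|^2.\label{eq:c4}
\end{align}
The constants $c'>0$, $C$ and $C_j$ depend only on $K$, $B$ and $T$, and $C_j$ also on $j$.
\end{cor}

\begin{proof}
For real $z$ and $w$,
\[
p_{\Phi+w\Psi}(\bt+z\be)=p_\Phi(\bt)+z\,\partial_\be p_\Phi(\bt)+\Lambda\big(z,w(\bt+z\be)\cdot\Psi\big).
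\]
The last term is holomorphic and bounded by $1/n$ for $|z|<c/\varsigma$ and $|w|<c/((T+1)n\|\Psi\|)$. The four inequalities are Cauchy's estimates for it, with $c'=c/(2T+2)$.
\end{proof}

When the variations are under control, the size of the fluctuations is determined by the second derivative of the pressure.

\begin{lem}\label{lem:fluct}
Let $\Phi=\sum\Psi_j$ be a finite sum with $\Psi_j\in\cC_{n_j}$, $n_j\le n$ and $\sum n_j\|\Psi_j\|\le R$. Let $|\bt|\le T$, $f=\be\cdot(\Phi-\nabla p_\Phi(\bt))$ and $v=\partial_\be^2p_\Phi(\bt)$. Then $\mu_\bt$ is $(K,0)$-mixing, and
\[
\int\exp\Big(\max_{j\le n}|S_jf|/\varsigma\Big)d\mu_\bt\le2\quad\text{for }\varsigma=C(1+nv)^{1/2},
\]
where $K$ and $C\ge1$ depend only on $R$ and $T$.
\end{lem}

\begin{proof}
Write $\mu=\mu_\bt$. Mixing follows from Lemma \ref{lem:stable}(a) with $\chi=0$. For an interval $J\subset\Z$ let
\[
Y_J=\sum_j\ \sum_{[i,i+n_j)\subset J}\be\cdot\Psi_j\circ\sigma^i-|J|\,\partial_\be p_\Phi(\bt).
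\]
This function is $\cF_J$-measurable and within $R$ of $\sum_{i\in J}f\circ\sigma^i$. Also $|Y_{J\cup J'}-Y_J-Y_{J'}|\le R$ for adjacent intervals, and $|Y_J|\le2R$ if $|J|=1$. Put $Y_j=Y_{[0,j)}$ and $Y^*=\max_{j\le n}|Y_j|$.

We first bound $Y_j$ in $L^2$, using Gordin's martingale decomposition. Solving the Poisson equation for the chain $(\xi_i)$ gives a function $g$ such that
\[
D_i=S_nf\circ\sigma^{in}+g(\xi_{i+1})-g(\xi_i)
\]
are martingale differences. Their variance is $nv$. For $j\le n$, the sum $D_{-1}+D_0$ is within $3R$ of $U+Y_j+V$, where $U=Y_{[-n,0)}-g(\xi_{-1})$ and $V=Y_{[j,n)}+g(\xi_1)$. By mixing, the joint law of $(U,Y_j,V)$ dominates $K^{-2}$ times the product of its marginals. Hence
\[
K^{-2}\Var Y_j\le\int(U+Y_j+V)^2d\mu\le\big(\sqrt{2nv}+3R\big)^2 .
\]
Since $|\int Y_j\,d\mu|\le R$, there is $\lambda=C(1+nv)^{1/2}$ such that $\mu(|Y_j|>\lambda)\le1/(4K)$ for all $j\le n$.

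Next we follow the stopping time proofs of the inequalities of Ottaviani and John--Nirenberg. Conditionally on any event in $\cF_{(-\infty,i)}$, the probability that $|Y_{[i,n)}|>\lambda$ is at most $1/4$. Stopping at the first $i$ with $|Y_i|>2\lambda+R$, we get
\[
\mu(Y^*>2\lambda+R)\le\tfrac43\mu(|Y_n|>\lambda)\le1/(3K).
\]
For $x\ge0$, the first $i$ with $|Y_i|>x$ has $|Y_i|\le x+3R$. If $Y^*>x+2\lambda+5R$, then $|Y_{[i,j)}|>2\lambda+R$ for some $j\le n$, and by mixing this has conditional probability at most $1/3$. So
\[
\mu(Y^*>x+2\lambda+5R)\le\tfrac13\mu(Y^*>x),
\]
and the exponential moment bound follows.
\end{proof}

\section{Renewal processes}\label{sec:renewal}

In this section we build the first approximation to an admissible function. We use a standard non-overlapping code.

\begin{lem}\label{lem:code}
Let $h<\log d$. There is a set of words, containing at least $e^{h\ell}$ words of each sufficiently large length $\ell$, such that distinct occurrences of these words in a sequence are always disjoint.
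\end{lem}

\begin{proof}
Take the words $1^rv2^r$, where $v$ begins with $2$, ends with $1$, and contains neither $1^r$ nor $2^r$. Their exponential growth rate tends to $\log d$ as $r\to\infty$. Such a word contains $1^r$ only at its beginning and ends with $2$, so no other can start strictly inside it. Two occurrences with the same start both end with the first $2^r$, so they coincide.
\end{proof}

\begin{prop}\label{prop:base}
Let $F$ be admissible. There are constants $K_0,B_0$ and, for each large $L$, a potential $\Phi\in\cC_n$ with $n=10L$, such that for all $\bt\in I$ the measure $\mu_\bt$ is $(K_0,n)$-mixing and
\begin{equation}\label{eq:baseconc}
\int\exp\big(|S_n(\Phi-\nabla p_\Phi(\bt))|/\sqrt n\big)\,d\mu_\bt\le B_0 .
\end{equation}
Moreover, as $L\to\infty$, for every $M\ge3$,
\begin{equation}\label{eq:baselim}
n\|p_\Phi-F\|\to0,\qquad\|\nabla^2p_\Phi-\nabla^2F\|\to0,\qquad n^{1-M/2}\|\nabla^Mp_\Phi\|\to0 .
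\end{equation}
\end{prop}

\begin{proof}
Extend $F$ to a $C^2$ function that is admissible on a slightly larger cube $I''\subset(0,\infty)^m$. Let $I'$ be a cube lying strictly between $I$ and $I''$. Write $\iota(\bu)=F(\bu)-\bu\cdot\nabla F(\bu)$, and take the code of Lemma \ref{lem:code} for some $h>\max_{I''}\iota$. Error terms below refer to $L\to\infty$ and are uniform for $\bt\in I'$.

\emph{The potential.} For each integer $\ell\in[L,2L)$ and each $\bu\in I''\cap L^{-1}\Z^m$, select
\[
\Big\lfloor L^{-m-1}(\ell/2\pi)^{m/2}\big(\det\nabla^2F(\bu)\big)^{1/2}e^{\ell\iota(\bu)}\Big\rfloor
\]
code words of length $\ell$, and give each of them the energy $f(w)=\ell\,\nabla F(\bu)$. By the choice of $h$, we can do this without selecting any word twice. Let $\cW$ be the set of selected words. Since $\iota>0$, the integer parts change these numbers by a factor $1+o(1)$. We claim that
\begin{equation}\label{eq:laplace}
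Z_\ell(\bt):=\sum_{w\in\cW,\ |w|=\ell}e^{\bt\cdot f(w)}=(1+o(1))\,L^{-1}e^{\ell F(\bt)}.
\end{equation}
Indeed, $F(\bt)-\iota(\bu)-\bt\cdot\nabla F(\bu)$ is at least a constant times $|\bu-\bt|^2$, and it is asymptotic to $\frac12\nabla^2F(\bt)(\bu-\bt,\bu-\bt)$ as $\bu\to\bt$. The mesh $1/L$ is $o(\ell^{-1/2})$, so $Le^{-\ell F(\bt)}Z_\ell(\bt)$ is asymptotic to the integral of a Gaussian density.

Put $\Phi(x)=f(w)/|w|$ if the site $0$ lies in an occurrence of $w\in\cW$, and $\Phi(x)=-(L,\dots,L)$ otherwise. Then $\Phi\circ\sigma^{2L}\in\cC_n$. Composition with a power of $\sigma$ affects none of our claims, so we verify them for $\Phi$.

\emph{The equilibrium states.} A \emph{piece} is a single letter or a word in $\cW$. With $\tau=t_1+\dots+t_m$, give a letter the weight $e^{-\tau L}$, and give $w\in\cW$ the weight
\[
e^{\bt\cdot f(w)}-e^{-\tau L|w|}=(1+o(1))e^{\bt\cdot f(w)} .
\]
The weight of a tiling by pieces is the product of the weights of the pieces. In a tiling of a finite word, each occurrence of a $w\in\cW$ is either one piece or is tiled by letters, and the two options have total weight $e^{\bt\cdot f(w)}$. So the total weight of the tilings of $x_0\dots x_{N-1}$ is $e^{\bt\cdot S_N\Phi(x)}$, up to a factor bounded independently of $N$ and $x$.

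Let $\rho$ be the number for which the quantities $(\text{weight})\,e^{-\rho\,(\text{length})}$ sum to one over all pieces. Tile $\Z$ by the stationary renewal process of independent pieces with these probabilities. Pieces have bounded length. Hence the resulting invariant measure on $X$ gives the cylinder of $x_0\dots x_{N-1}$ the mass $e^{\bt\cdot S_N\Phi(x)-N\rho}$, again up to a bounded factor. It is thus the Gibbs measure $\mu_\bt$, and $\rho=p_\Phi(\bt)$; see \cite{Bo2}.

By \eqref{eq:laplace}, the sum defining $\rho$, evaluated at $F(\bt)+y/L$, tends to $\int_1^2e^{-yx}dx$. This integral exceeds $1$ for $y<0$ and is less than $1$ for $y>0$. Therefore
\begin{equation}\label{eq:baseclose}
L(p_\Phi-F)\to0\quad\text{uniformly on }I'.
\end{equation}
Consequently a piece has each length in $[L,2L)$ with probability $(1+o(1))/L$. It is a letter with a probability $\epsilon$ that is exponentially small in $L$.

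\emph{Mixing.} Call the first site of a piece a \emph{renewal}. Let $u_j$ be the probability of a renewal at $j$, given one at $0$. We claim that
\[
C^{-1}\le Lu_j\le C\qquad(j\ge6L).
\]
There is always a renewal in $[j-11L/2,j-7L/2]$. From the first one, three words lead exactly to $j$ with probability at least $1/(CL)$. For the upper bound, $j$ is reached either by $j$ letters, or by a word followed by $i\ge0$ letters. For given $i$, that word starts in a set of $L$ consecutive sites, which contains at most $1/(1-\epsilon)\le2$ renewals on average. It has the required length with probability at most $2/L$. So $u_j\le\epsilon^j+4L^{-1}\sum_i\epsilon^i$, and the claim follows.

Let $A\in\cF_{(-\infty,0)}$ and $A'\in\cF_{[n,\infty)}$. Decompose according to the first renewal $i\ge0$ and the last renewal $j\le n$, noting that $j-i\ge6L$. This gives
\[
\mu_\bt(A\cap A')=\sum_{i,j}\alpha_i(A)\,u_{j-i}\,\beta_j(A'),\qquad\sum_i\alpha_i(A)=\mu_\bt(A),
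\]
with nonnegative $\alpha_i(A)$ and $\beta_j(A')$. Comparison with the case $A=X$ shows that $\mu_\bt$ is $(C^2,n)$-mixing.

\emph{Fluctuations.} Let $\bt\in I$. Give a word $w$ the size $|f(w)-|w|\nabla F(\bt)|$, and give a letter the size $C'L$, where $C'L\ge\|\Phi-\nabla F(\bt)\|$. Then $|S_n(\Phi-\nabla F(\bt))|$ is at most the total size of the pieces that meet $[0,n)$. For $y\in\R^m$ we have
\begin{equation}\label{eq:coord}
e^{|y|}\le\sum_{i=1}^m\big(e^{my_i}+e^{-my_i}\big).
\end{equation}
Hence the contribution of the words to the expectation of $\exp(\text{size}/\sqrt n)$ for one piece is at most a sum of $2m$ terms
\[
\sum_\ell Z_\ell(\bt+\bh)\exp\big(-\ell p_\Phi(\bt)-\ell\,\bh\cdot\nabla F(\bt)\big),\qquad|\bh|=m/\sqrt n .
\]
These are bounded by \eqref{eq:laplace}, \eqref{eq:baseclose} and Taylor's formula for $F$. The contribution of the letters is $\epsilon e^{O(\sqrt L)}=o(1)$. Summing a geometric series, we see that a run of letters followed by a word also has a bounded exponential moment.

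The interval $[0,n)$ is covered by the piece containing $0$ and the next ten such runs, and these are independent. The law of the piece containing $0$ is length-biased, so it has density at most $3$ with respect to the law of a piece. This proves \eqref{eq:baseconc} with $\nabla F$ in place of $\nabla p_\Phi$. Jensen's inequality then bounds $\sqrt n\,|\nabla p_\Phi(\bt)-\nabla F(\bt)|$, and \eqref{eq:baseconc} follows.

\emph{Derivatives.} By Lemma \ref{lem:analytic}, for $\bt\in I$ the functions
\[
H(z)=n\big[p_\Phi(\bt+z\be/\sqrt n)-p_\Phi(\bt)-z\,\partial_\be p_\Phi(\bt)/\sqrt n\big]
\]
are holomorphic and bounded by $1$ on a fixed disc, and $H'(0)=0$. By \eqref{eq:baseclose}, on the real diameter $H(z)$ equals $\frac12\partial_\be^2F(\bt)z^2+o(1)$ plus a linear function of $z$. Montel's theorem now shows that $H(z)-\frac12\partial_\be^2F(\bt)z^2\to0$ locally uniformly on the disc, uniformly in $\bt$ and $\be$. Differentiating at $0$ completes the proof of \eqref{eq:baselim}.
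\end{proof}

\section{Main Theorem}\label{sec:main}

We first show that the conditions of Theorem \ref{thm:main} are necessary, and then construct the potential.

\begin{prop}\label{prop:nec}
Let $\omega$ be a rate with exponent $s$, let $M>2s$, and suppose $\var_n\Phi=O(\omega(n))$. Then $p_\Phi\in C^2(\R^m)$, and $\Omega_M(p_\Phi,\delta)=O(\omega(\delta^{-2}))$ on $I$. If $\partial_\be^2p_\Phi$ vanishes at some point, then $p_\Phi$ is affine on every line parallel to $\be$.
\end{prop}

\begin{proof}
For $k\ge0$ let $\Phi^k(x)$ be the value of $\Phi$ after all $x_i$ with $|i|\ge2^k$ are replaced by $1$, and let $\Phi^{-1}=0$. Put
\[
n_k=2^{k+1},\qquad\Psi_k=(\Phi^k-\Phi^{k-1})\circ\sigma^{2^k}\in\cC_{n_k}.
\]
Then $\|\Psi_k\|=O(\omega(n_k))$, so $\sum n_k\|\Psi_k\|<\infty$. The potential $\sum\Psi_k$ has the same integrals as $\Phi$ against invariant measures, so we may assume $\Phi=\sum\Psi_k$. Let $\Phi_k=\sum_{j\le k}\Psi_j$. Let $p_{k,\theta}$ be the pressure function of $\Phi_{k-1}+\theta\Psi_k$ for $0\le\theta\le1$, and write $p_k=p_{k,1}$ and $p_{-1}=\log d$.

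Fix $T$. The following estimates are uniform in $k$, $\theta$, $\be$ and $|\bt|\le T$. The derivative $\partial_\theta p_{k,\theta}(\bt)$ is the integral of $\bt\cdot\Psi_k$ against the corresponding equilibrium state. So Lemma \ref{lem:fluct} and \eqref{eq:c2} give
\begin{equation}\label{eq:flow}
|\partial_\theta\partial_\be^jp_{k,\theta}(\bt)|\le C_j\|\Psi_k\|\big(1+n_k\partial_\be^2p_{k,\theta}(\bt)\big)^{j/2}.
\end{equation}
For $j=2$, this says that $\log(\partial_\be^2p_{k,\theta}(\bt)+1/n_k)$ is Lipschitz in $\theta$ with constant $a_k=C_2n_k\|\Psi_k\|$. Writing $v_k=\partial_\be^2p_k(\bt)$, we obtain
\begin{equation}\label{eq:gronwall}
\partial_\be^2p_{k,\theta}(\bt)\le e^{a_k}(v_{k-1}+1/n_k),\qquad v_{k-1}\le e^{a_k}(v_k+1/n_k).
\end{equation}
Both $a_k$ and $1/n_k$ are summable. So the first inequality shows that $\partial_\be^2p_{k,\theta}(\bt)$ is uniformly bounded, and \eqref{eq:flow} yields
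\[
|\nabla^j(p_k-p_{k-1})(\bt)|\le C_jn_k^{j/2}\|\Psi_k\|\qquad(j\ge0).
\]
It follows that $p_k\to p_\Phi$ in $C^2$ on compact sets, and that
\[
\Omega_M(p_\Phi,\delta)\le C\sum_k\omega(n_k)\min\{1,(\delta^2n_k)^{M/2}\}\le C\omega(\delta^{-2}).
\]
Here we used \eqref{eq:ratesum} for $n_k>\delta^{-2}$, and $\omega(n_k)\le(\delta^2n_k)^{-s}\omega(\delta^{-2})$ for the other terms.

Suppose now that $\partial_\be^2p_\Phi(\bt)=0$. Iterating the second inequality in \eqref{eq:gronwall} gives $v_k\le C/n_k$. So Lemma \ref{lem:fluct} applies to $\Phi_k$ with $n=n_k$ and with $\varsigma$ independent of $k$. By upper semicontinuity of entropy, a weak limit $\mu$ of the measures $\mu_{\bt\cdot\Phi_k}$ is an equilibrium state of $\bt\cdot\Phi$. With $f=\be\cdot(\Phi-\nabla p_\Phi(\bt))$, we get in the limit
\[
\int\exp\Big(\sup_j|S_jf|/\varsigma\Big)d\mu\le2 .
\]
The equilibrium state of a potential with summable variations is ergodic and fully supported \cite{Bo1}. Hence $\sup_j|S_jf(x)|<\infty$ for some $x$ with dense forward orbit, and therefore $\sup_j\|S_jf\|<\infty$. Thus $\be\cdot\Phi$ has the same integral against all invariant measures, which gives the last assertion.
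\end{proof}

If $p_\Phi$ is strictly convex on $I$, the proposition shows that its Hessian is positive definite on all of $\R^m$. For $\bt\in I$ and $r>0$, the intercept at $r\bt$ is the entropy of an equilibrium state, so it lies in $[0,\log d]$. Its derivative in $r$ is $-r\nabla^2p_\Phi(r\bt)(\bt,\bt)<0$, so it lies in $(0,\log d)$. This proves the necessity in Theorem \ref{thm:main}.

\medskip

We turn to the construction. Fix an admissible $F$ and let $T=\max_I|\bt|$. Choose $\kappa\ge2$ so that the eigenvalues of $\nabla^2F$ lie in $[2/\kappa,\kappa/2]$. With $K_0,B_0$ from Proposition \ref{prop:base}, set
\[
K=K_0^4e^{8T},\qquad B_1=6me^{m^2\kappa},\qquad B=\max\{B_0,2eK^3B_1\}.
\]
We call a pair $(\Phi,n)$ with $\Phi\in\cC_n$ \emph{regular} if for all $\bt\in I$:
\begin{enumerate}[(R1)]
\item $\mu_\bt$ is $(K,n)$-mixing;
\item the eigenvalues of $\nabla^2p_\Phi(\bt)$ lie in $[1/\kappa,\kappa]$;
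\item $\int\exp\big(|S_n(\Phi-\nabla p_\Phi(\bt))|/\sqrt n\big)\,d\mu_\bt\le B$.
\end{enumerate}
In the next three lemmas constants may depend on $K,B,\kappa,I$ and $M$, but not on the regular pair. The first lemma restores the constant in (R3) at a larger scale.

\begin{lem}\label{lem:reset}
There is $q_1$ such that, for every regular pair $(\Phi,n)$, every integer $q\ge q_1$ and $\ell=qq_0n$,
\[
\int\exp\big(|S_\ell(\Phi-\nabla p_\Phi(\bt))|/\sqrt\ell\big)\,d\mu_\bt\le B_1\qquad(\bt\in I).
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:analytic} with $\varsigma=\sqrt n$, $\chi=\bt\cdot\Phi$, and $f$ a coordinate of $\Phi-\nabla p_\Phi(\bt)$. By (R2) and Cauchy's estimates,
\[
\Lambda(z,0)\le\kappa z^2/2+C\sqrt n\,|z|^3\quad\text{for real }z\text{ with }|z|\le c/(2\sqrt n).
\]
For $z=\pm m/\sqrt\ell$ and large $q$, this gives $\ell\Lambda(z,0)\le m^2\kappa$. Now use \eqref{eq:mgf} and \eqref{eq:coord}.
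\end{proof}

The second lemma solves the linearized equation up to a small relative error.

\begin{lem}\label{lem:linear}
Let $M\ge3$, let $(\Phi,n)$ be regular, and let $Q=3Mqq_0$ with $q\ge q_1$. Put $\delta=n^{-1/2}Q^{-1/4}$. For every $g\in C^M(I)$ there is $\Psi\in\cC_{Qn}$ with
\[
\|\Psi\|\le C\|g\|_\delta,\qquad\Big|\bt\cdot\int\Psi\,d\mu_\bt-g(\bt)\Big|\le CQ^{-M/4}\|g\|_\delta\quad(\bt\in I),
\]
where $C$ does not depend on $Q$. The potential $\Psi$ depends continuously on $\Phi\in\cC_n$ and $g\in C^M(I)$.
\end{lem}

\begin{proof}
Write $p=p_\Phi$, $G(\bt)=g(\bt)/t_1$ and $\gamma=\|g\|_\delta$. We construct a scalar $\psi$ whose integral against $\mu_\bt$ is close to $G(\bt)$, and take $\Psi=(\psi,0,\dots,0)$.

For $\btau\in I$ and $0\le j<M$, let $\Gamma_j(\btau)$ be the symmetric $j$-linear form in the Taylor expansion of $G\circ(\nabla p)^{-1}$ at $\nabla p(\btau)$. Interpolation gives $\|\nabla^jG\|\le C\gamma\delta^{-j}$ for $j\le M$. By \eqref{eq:c1},
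\[
\|\nabla^jp\|\le Cn^{j/2-1}\le C\delta^{2-j}\qquad(2\le j\le M+1).
\]
So after both $\bt$ and $\nabla p$ are rescaled by $\delta$, the derivatives of $G/\gamma$, of $\nabla p$ and, by (R2), of its inverse are bounded up to order $M$. Hence $\|\Gamma_j(\btau)\|\le C\gamma\delta^{-j}$. For $\bt\in I$ with $|\bt-\btau|\le\delta$ and $y=\nabla p(\bt)-\nabla p(\btau)$, Taylor's theorem on the segment from $\btau$ to $\bt$ gives
\begin{equation}\label{eq:taylor}
\Big|G(\bt)-\sum_{j<M}\Gamma_j(\btau)(y,\dots,y)\Big|\le C\gamma\big(|\bt-\btau|/\delta\big)^M .
\end{equation}

Let $\ell=qq_0n$, and consider the $M$ averages
\[
A_i=\ell^{-1}S_\ell\Phi\circ\sigma^{3i\ell},\qquad0\le i<M.
\]
We use $A_0$ to estimate the parameter: let $\hat\btau$ maximize $\btau\cdot A_0-p(\btau)$ over $\btau\in I$. By (R2), the maximizer is unique and is a $\kappa$-Lipschitz function of $A_0$. Thus
\[
|\hat\btau-\bt|\le\kappa|A_0-\nabla p(\bt)|\qquad(\bt\in I).
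\]
For $i\ge1$, let $Y_i$ be the point of the ball $\{|y|\le\delta\}$ nearest to $A_i-\nabla p(\hat\btau)$. Define
\[
\psi=\sum_{j<M}\Gamma_j(\hat\btau)(Y_1,\dots,Y_j).
\]
Then $\psi\in\cC_{3M\ell}=\cC_{Qn}$ and $\|\psi\|\le C\gamma$, and $\psi$ is continuous in $(\Phi,g)$.

Fix $\bt\in I$. The averages $A_i$ depend on sets of coordinates separated by gaps of length at least $\ell$. By \eqref{eq:expmix} and the Markov property, their joint law under $\mu_\bt$ differs from the product law by an amount exponentially small in $q$, in total variation. At the cost of an error $C\gamma Q^{-M/4}$ we may therefore treat them as independent. By multilinearity,
\[
\E[\psi\mid A_0]=\sum_{j<M}\Gamma_j(\hat\btau)(\bar y,\dots,\bar y),\qquad\bar y=\E[Y_1\mid A_0].
\]
Lemma \ref{lem:reset} and the identity $\delta\sqrt\ell=Q^{1/4}/\sqrt{3M}$ give
\begin{equation}\label{eq:moment}
\E\big(|A_i-\nabla p(\bt)|/\delta\big)^M\le CQ^{-M/4}.
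\end{equation}

Suppose $|\hat\btau-\bt|\le\delta/(2\kappa)$. Then $y=\nabla p(\bt)-\nabla p(\hat\btau)$ has $|y|\le\delta/2$. Since $\E A_1=\nabla p(\bt)$, we obtain
\[
|\bar y-y|\le\E\big(|A_1-\nabla p(\bt)|-\delta/2\big)_+\le C\delta Q^{-M/4}.
\]
Combining this with \eqref{eq:taylor} yields
\[
\big|\E[\psi\mid A_0]-G(\bt)\big|\le C\gamma Q^{-M/4}+C\gamma\big(|\hat\btau-\bt|/\delta\big)^M .
\]
This also holds when $|\hat\btau-\bt|>\delta/(2\kappa)$, because the left side is at most $C\gamma$. Taking expectations and using \eqref{eq:moment} with $i=0$ finishes the proof.
\end{proof}

We measure the quality of an approximation by
\[
\eta(\Phi,n)=\|F-p_\Phi\|+Q^{-M/8}n^{-M/2}\|\nabla^Mp_\Phi\|.
\]
The second term ensures that the error can be corrected at the next scale.

\begin{lem}\label{lem:step}
Let $s>1$ and $M>8s$. There are $Q$ as in Lemma \ref{lem:linear}, $\varepsilon>0$ and $C_*$ with the following property. Let $(\Phi,n)$ be regular, let $\tilde F\in C^M(I)$, and put
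\[
\delta=n^{-1/2}Q^{-1/4},\quad\beta=\|F-\tilde F\|+\delta^M\|\nabla^M\tilde F\|,\quad\gamma=\beta+\eta(\Phi,n).
\]
Suppose $Qn\gamma\le\varepsilon$, and let $\Psi$ be given by Lemma \ref{lem:linear} for $g=\tilde F-p_\Phi$. Then $\|\Psi\|\le C_*\gamma$, the pair $(\Phi+\Psi,Qn)$ satisfies (R3), and
\begin{align}
\eta(\Phi+\Psi,Qn)&\le C_*\beta+\tfrac12Q^{-s}\eta(\Phi,n),\label{eq:contract}\\
\|\nabla^j(p_{\Phi+\Psi}-p_\Phi)\|&\le C_j(Qn)^{j/2}\|\Psi\|\qquad(j\ge0).\label{eq:increment}
\end{align}
The constants $C_j$ do not depend on $s$, $M$ or $Q$.
\end{lem}

\begin{proof}
Put $n'=Qn$ and $\Phi'=\Phi+\Psi$. Since $\delta^M=n^{-M/2}Q^{-M/4}$, we have $\|g\|_\delta\le\gamma$, so $\|\Psi\|\le C\gamma$ and $n'\|\Psi\|\le C\varepsilon$. By Lemma \ref{lem:reset}, Corollary \ref{cor:cauchy} applies to $\Phi$ at scale $n'$, with $\varsigma=\sqrt{n'}$ and the constants $K,B_1$. For small $\varepsilon$, \eqref{eq:c3} gives \eqref{eq:increment}.

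By \eqref{eq:c4} and Lemma \ref{lem:linear},
\[
\|F-p_{\Phi'}\|\le\beta+CQ^{-M/4}\gamma+C\varepsilon\gamma .
\]
By \eqref{eq:increment} with $j=M$,
\[
Q^{-M/8}(n')^{-M/2}\|\nabla^Mp_{\Phi'}\|\le Q^{-M/2}\eta(\Phi,n)+CQ^{-M/8}\gamma .
\]
Hence $\eta(\Phi',n')\le\beta+C(Q^{-M/8}+\varepsilon)\gamma$, with $C$ independent of $Q$. As $M>8s$, we obtain \eqref{eq:contract} by taking first $Q$ large and then $\varepsilon$ small.

Finally, \eqref{eq:increment} with $j=1$ shows that, for small $\varepsilon$,
\[
|S_{n'}(\Phi'-\nabla p_{\Phi'}(\bt))|\le|S_{n'}(\Phi-\nabla p_\Phi(\bt))|+\sqrt{n'} .
\]
Both sides are $\cF_{[0,2n')}$-measurable. On this $\sigma$-algebra, Lemma \ref{lem:stable}(b) gives $\mu_{\bt\cdot\Phi'}\le2K^3\mu_{\bt\cdot\Phi}$ for small $\varepsilon$. By Lemma \ref{lem:reset}, the integral in (R3) for $(\Phi',n')$ is at most $2eK^3B_1\le B$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. Suppose that $\Omega_M(F,\delta)=O(\omega(\delta^{-2}))$. Since $\Omega_{M+1}\le2\Omega_M$, we may assume $M>8s$. Fix $Q,\varepsilon,C_*$ from Lemma \ref{lem:step}. Let $(\Phi_0,n_0)$ be given by Proposition \ref{prop:base}, with $L$ so large that $\|\nabla^2p_{\Phi_0}-\nabla^2F\|\le1/(2\kappa)$. This pair is regular.

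We apply Lemma \ref{lem:step} repeatedly, each time choosing $\tilde F$ by \eqref{eq:JS}. This produces
\[
n_k=Q^kn_0,\qquad\Phi_k=\Phi_{k-1}+\Psi_k,
\]
with corresponding quantities $\beta_k,\eta_k,\gamma_k$. Here $\beta_k\le A\omega(n_k)$, for a constant $A$ independent of $k$ and $L$. Each step preserves (R3). Conditions (R1) and (R2) hold as long as
\begin{equation}\label{eq:budget}
\sum_kn_k\|\Psi_k\|\le\varepsilon_0:=\min\{1,(2\kappa C_2)^{-1}\},
\end{equation}
by Lemma \ref{lem:stable}(a) and by \eqref{eq:increment} with $j=2$, respectively.

While the process runs, \eqref{eq:contract} and $\omega(n_k)\le Q^s\omega(n_{k+1})$ give by induction
\begin{equation}\label{eq:decay}
\eta_k\le2C_*AQ^s\omega(n_k)+Q^{-sk}\eta_0 .
\end{equation}
Since $s>1$, it follows from \eqref{eq:ratesum} that
\[
\sum_kn_{k+1}\gamma_k\le C\Big(\int_{n_0/2}^\infty\omega+n_0\eta_0\Big),
\]
with $C$ independent of $L$. By \eqref{eq:baselim}, the right side tends to $0$ as $L\to\infty$. We fix $L$ so that it is less than both $\varepsilon$ and $\varepsilon_0/C_*$. Then the hypothesis of Lemma \ref{lem:step} and the bound \eqref{eq:budget} hold at every step, and the process never stops.

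Since $Q^{-sk}\le\omega(n_k)/\omega(n_0)$, the estimate \eqref{eq:decay} gives $\|\Psi_k\|=O(\omega(n_k))$. Therefore $\Phi=\Phi_0+\sum_k\Psi_k$ has variations $O(\omega(n))$. On $I$ we have $p_\Phi=\lim p_{\Phi_k}=F$, because $\eta_k\to0$. This proves Theorem \ref{thm:main}.\qed

\section{Classes of potentials}\label{sec:smooth}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
Part (ii) is Theorem \ref{thm:main} for $\omega(x)=x^{-s}$. For (i), apply Lemma \ref{lem:dominate} to $c(x)=\var_{\lfloor x\rfloor}\Phi$ in one direction and to $c(x)=\Omega_5(F,x^{-1/2})$ in the other, and use Theorem \ref{thm:main} with $M=5$. The substitution $x=\delta^{-2}$ turns integrability in $x$ into the stated condition. Necessity in (iii) follows from (ii).

Let $F$ be admissible and $C^\infty$. For an integer $s\ge2$, call the iteration of Section \ref{sec:main} with $\omega(x)=x^{-s}$ and $M=9s$ \emph{procedure $s$}. The notion of a regular pair and the number $\varepsilon_0$ do not depend on $s$. We start with procedure $2$, using at most $\varepsilon_0/2$ of the allowance \eqref{eq:budget}, and switch from each procedure to the next at a late step.

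If procedure $s$ runs indefinitely, then $\|\Psi_k\|$ and $\|F-p_{\Phi_k}\|$ are $O(n_k^{-s})$. For $M'=9(s+1)$, summing \eqref{eq:increment} gives
\[
\|\nabla^{M'}p_{\Phi_k}\|=O(n_k^{M'/2-s}).
\]
So the quantity $\eta(\Phi_k,n_k)$ of procedure $s+1$ is also $O(n_k^{-s})$. Suppose we switch at step $k$. By \eqref{eq:decay}, in procedure $s+1$ both $\gamma_i$ and $\|\Psi_i\|$ are at most $Cn_i^{-s}$, with $C$ independent of $k$. For large $k$, procedure $s+1$ can therefore run indefinitely, it uses at most $2^{-s}\varepsilon_0$ of the allowance, and its corrections satisfy $\|\Psi_i\|\le n_i^{1-s}$. We choose such a $k$ for each $s$. The resulting potential has pressure function $F$ on $I$ and variations $O(n^{-s})$ for every $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jets}]
Choose a finite-dimensional space $V$ of polynomials that is mapped isomorphically onto the space of $r$-jets at the points of $E$. For $G\in C^r(I)$, let $JG\in V$ have the same jets as $G$. Take an integer $s\ge2$ with $s>r/2$.

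Run procedure $s$ with the target $F+y$ in place of $F$, where $y$ lies in a closed ball $V_0\subset V$ about $0$. We keep the constants $K,B,\kappa$ and the initial pair $(\Phi_0,n_0)$ of $F$, and we always take $\tilde F=F+y$. Lemma \ref{lem:step} uses no property of the target other than those in its statement, and $\beta_k=O(n_k^{-M/2})$. So if $L$ is large and then $V_0$ is small, the process runs indefinitely, with estimates uniform in $y\in V_0$.

By Lemma \ref{lem:linear}, the potential $\Phi_k(y)\in\cC_{n_k}$ is continuous in $y$. By \eqref{eq:increment}, $p_{\Phi_k(y)}\to F+y$ in $C^r(I)$, uniformly in $y$. For large $k$, the continuous map
\[
y\mapsto J\big(F+y-p_{\Phi_k(y)}\big)
\]
therefore sends $V_0$ into itself. At a fixed point, which exists by Brouwer's theorem, $Jp_{\Phi_k(y)}=JF$. Taking $V_0$ small and $k$ large makes $p_{\Phi_k(y)}$ as close to $F$ in $C^r(I)$ as we wish.
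\end{proof}

\section{The critical rate}\label{sec:critical}

We follow the scheme of \cite{KQ}. To each supporting hyperplane we attach a set of sequences whose entropy is the intercept. The potential is the slope minus a cost that depends on the distance to this set. Two changes remove the logarithm. We encode the hyperplane using one badly approximable rotation, and we cut orbits into blocks of slowly varying length.

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Let $S\subset[0,h]\times[-R,R]^m$, with $R>0$, be the closure of the set of vectors $\gamma=(\gamma_0,\dots,\gamma_m)$ formed by the intercept and slopes of a supporting hyperplane. Then
\[
F(\bt)=\max_{\gamma\in S}\,(\gamma_0+t_1\gamma_1+\dots+t_m\gamma_m).
\]
By Lemma \ref{lem:code}, for large $L$ and $H=\lceil e^{hL}\rceil$ there are non-overlapping words of length $L$ that can be labelled bijectively by the vectors
\[
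(\epsilon_0,\dots,\epsilon_m,c)\in\{0,1\}^{m+1}\times\{0,\dots,H\}.
\]
For $\gamma\in S$ put $\rho_0=L\gamma_0/\log H$ and $\rho_i=(\gamma_i+R)/(2R)$ for $i\ge1$. These numbers lie in $[0,1]$.

A \emph{parameter} is a triple $\zeta=(\gamma,y,o)\in S\times\R/\Z\times\{0,\dots,L-1\}$. The distance between parameters is the sum of the distances in the three factors, with the discrete metric on the last. Let $y_k\in[0,1)$ be the fractional part of $y+k\vartheta$, where $\vartheta$ is the golden mean. Define $Z_\zeta$ to be the set of $x\in X$ such that, for every $k$, the sites $[o+kL,o+(k+1)L)$ carry a word with label
\[
\epsilon_0=\mathbf 1_{\{y_k<1/2\}},\qquad\epsilon_i=\mathbf 1_{\{y_k<\rho_i\}}\ \ (i\ge1),\qquad c\ne0\iff y_k<\rho_0 .
\]
For each $\gamma$, the union of these sets over $y$ and $o$ is shift invariant. A word on an interval is \emph{compatible} with $\zeta$ if it is the restriction of a point of $Z_\zeta$.

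Any $N$ consecutive points $y_k$ are $1/(CN)$-separated and meet every arc of length $C/N$. If $N$ is a Fibonacci number, an arc $J$ contains $N|J|+O(1)$ of them, by the Denjoy--Koksma inequality (see \cite{KN}). Let $\mathcal N$ consist of $1$ and the numbers $LN$ with $N$ Fibonacci. We need two facts.
\begin{enumerate}[(a)]
\item If a word on $n$ sites is compatible with $\zeta$ and $\zeta'$, then $\dist(\zeta,\zeta')\le C/(1+n)$.
\item Fix $\zeta$ and an interval of length $\ell\in\mathcal N$. At most $Ce^{\ell\gamma_0}$ words on this interval are compatible with some parameter within $1/\ell$ of $\zeta$.
\end{enumerate}
For (a) we may assume $n\ge3L$. Then $o=o'$, since the words do not overlap. Thus the labels agree for at least $n/L-2$ consecutive $k$. By the density of the $y_k$, agreement of $\epsilon_0$ forces $\dist(y,y')\le C/n$, and agreement of the other entries forces $|\rho_i-\rho_i'|\le C/n$. For (b) let $\ell=LN$. By separation, changing the parameter by at most $1/\ell$ alters the conditions on only a bounded number of labels, whose positions depend only on $\zeta$. Among the other labels, at most $N\rho_0+C$ have a free entry $c$, and $H^{N\rho_0}=e^{\ell\gamma_0}$.

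Let $r_\gamma(x)$ be the supremum of the integers $r\ge0$ such that the restriction of $x$ to $(-r,r)$ is compatible with some $(\gamma,y,o)$. For a large constant $D$, define
\[
\phi_i(x)=\sup_{\gamma\in S}\Big(\gamma_i-\frac D{1+r_\gamma(x)}\Big),\qquad1\le i\le m.
\]
Then $\var_n\phi_i\le D/(1+n)$. Along orbits of points of $Z_\zeta$ we have $\phi_i\ge\gamma_i$, and $Z_\zeta$ has $e^{N\gamma_0+o(N)}$ restrictions to $[0,N)$. Hence $p_\Phi\ge F$ on $(\alpha,\infty)^m$.

We prove the reverse inequality, with constants $C$ independent of $D$. Let $w$ be a word on $[0,N)$. For a site $j$, define $r_\gamma(j)$ and $\phi_i(j)$ as above, using only windows $(j-r,j+r)\subset[0,N)$. On the cylinder of $w$, the sum $\sum_j\phi_i(j)$ differs from $S_N\phi_i$ by $O(D\log N)$. So we may compute the pressure from these sums.

Let $r(j)=\max_\gamma r_\gamma(j)$, and note that $|r(j+1)-r(j)|\le1$. Choose a parameter $\zeta(j)$, with first component $\gamma(j)$, compatible with $w$ on the window of radius $r(j)$. By (a), every $\gamma\in S$ satisfies $|\gamma-\gamma(j)|\le C/(1+r_\gamma(j))$. For $D\ge2C$ it follows that
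\begin{equation}\label{eq:cost}
\phi_i(j)\le\gamma_i(j)-\frac D{2(1+r(j))}.
\end{equation}

Partition $[0,N)$ into blocks $[j_k,j_k+\ell_k)$, where $j_0=0$ and $\ell_k$ is the largest element of $\mathcal N$ not exceeding $\max\{1,r(j_k)/2\}$. For sites $j$ with $j_k\le j\le j_k+\ell_k$ we have
\begin{equation}\label{eq:slow}
C^{-1}\ell_k\le1+r(j)\le C\ell_k,\qquad\dist(\zeta(j),\zeta(j_k))\le C/\ell_k .
\end{equation}
The second inequality is trivial if $\ell_k=1$. Otherwise the windows at $j$ and $j_k$ share at least $\ell_k$ sites, and (a) applies.

For each $\ell\in\mathcal N$ fix a maximal $1/\ell$-separated set of parameters. Let $\zeta^k$ be a point of the set for $\ell_k$ within $1/\ell_k$ of $\zeta(j_k)$, and let $\gamma^k$ be its first component. There are at most $C$ possibilities for $(\ell_0,\zeta^0)$, since $\ell_0=1$. By \eqref{eq:slow}, there are at most $C$ possibilities for $(\ell_{k+1},\zeta^{k+1})$ given $(\ell_k,\zeta^k)$. Given these data, the $k$th block carries one of at most $Ce^{\ell_k\gamma^k_0}$ words, by (b). By \eqref{eq:cost} and \eqref{eq:slow}, it contributes at most $\ell_k\gamma_i^k+C-D/C$ to $\sum_j\phi_i(j)$.

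Choose $D$ so that $C-D/C<0$ and $C^2e^{m\alpha(C-D/C)}\le1/2$. For $\bt\in(\alpha,\infty)^m$ we have $\gamma_0^k+\sum_it_i\gamma_i^k\le F(\bt)$. So the words with exactly $J$ blocks contribute at most $2^{-J}e^{NF(\bt)}$ to
\[
\sum_w\exp\Big(\sum_{i,j}t_i\phi_i(j)\Big).
\]
Summing over $J$ gives $p_\Phi(\bt)\le F(\bt)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:order}]
If $s>\max\{1,k/2\}$, then the pressure function is $C^k$ on $(0,\infty)$ by Proposition \ref{prop:nec}. Conversely, let $t_1,t_2,\dots$ be distinct points of $(a,b)$, and for small $\epsilon>0$ put
\[
F(t)=\tfrac12\log d+\epsilon t^2+\epsilon\sum_j2^{-j}(t-t_j)_+^k,\qquad t\in[a,b].
\]
The transitions of order $k$ of this function in $(a,b)$ are exactly the $t_j$. For $k\ge3$ it is admissible and $\Omega_{k+1}(F,\delta)=O(\delta^k)$, so Theorem \ref{thm:classes}(ii) applies with $s=k/2$. For $k\le2$, extend $F$ by its tangent lines at $a$ and $b$ and apply Theorem \ref{thm:critical}.
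\end{proof}

\section{Future Directions}\label{sec:future}

Our correction scheme has a fixed finite order at each stage, so it does not reach decay rates faster than all powers in a quantitative way. Such rates would lead towards the H\"older case of \cite[Question 3]{KQ}.

\begin{q}
For $0<\gamma<1$, are the strictly convex pressure functions on $I$ of potentials with $\var_n\Phi=O(e^{-cn^\gamma})$ for some $c>0$ exactly the admissible functions in a Gevrey class?
\end{q}

The constants in our construction deteriorate as the cube approaches the origin or infinity.

\begin{q}
Which functions on all of $\R^m$ are pressure functions of potentials with summable variations on $X$?
\end{q}

Finally, potentials satisfying Bowen's condition \cite{Bo1} also have unique equilibrium states, but this class is not defined by a modulus of continuity.

\begin{q}
Does every pressure function of a potential satisfying Bowen's condition agree on $I$ with that of a potential with summable variations?
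\end{q}

\end{document}
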